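\documentclass[pra,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Conserved quantities of the one-dimensional ionic Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-dimensional ionic Hubbard model is non-integrable, in the sense that the energy, the particle number and the total spin are its only local conserved quantities. This holds for all nonzero values of the hopping, the interaction and the alternating potential. It also holds for conserved quantities of infinite range whose tails decay faster than any exponential. The result is a special case of a classification of all Hubbard chains with periodically modulated hopping, potential and interaction: apart from on-site pairing operators, further conserved quantities exist only if the chain is free or uniform. The proof shows that a conserved quantity is fixed by its quadratic part, and that this part must be preserved in interband collisions of two particles with complex momenta.
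\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The state to which an isolated quantum many-body system relaxes depends on what its dynamics conserves. Local and quasi-local conserved quantities, or charges, have to be included in the statistical ensemble. Integrable chains have infinitely many of them and are described by generalized Gibbs ensembles \cite{Rigol2007,Ilievski2016}. A standard example is the one-dimensional Hubbard model \cite{LiebWu1968,Shastry1986}, whose local charges are known completely \cite{Fukai2023a,Fukai2023b}.

Adding an alternating on-site potential gives the ionic Hubbard model. It describes neutral-ionic transitions in solids \cite{Nagaosa1986} and has been realized with cold atoms \cite{Pertot2014,Messer2015}. Its integrability has so far been judged from level statistics. Hosseinzadeh and Jafari \cite{Hosseinzadeh2020} reported the Poisson statistics expected of an integrable model. De Marco \emph{et al.} \cite{DeMarco2022} then found the statistics of the Gaussian orthogonal ensemble (GOE) once the symmetry blocks are resolved, also in a variant with alternating interactions. They concluded that the model is non-integrable for generic parameters. This conclusion rests on chains of at most 16 sites and on the conjectured relation between level repulsion and non-integrability.

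A rigorous approach to such questions was introduced by Shiraishi \cite{Shiraishi2019}, who excluded local charges in the XYZ chain in a field by eliminating the longest operator strings. The method has been applied to many systems, including the Hubbard model in two and more dimensions \cite{Futami2025} and the Holstein-Hubbard model \cite{Ishii2026}. Closest to our problem is the result of Hokkyo \cite{Hokkyo2025} that any nonuniform longitudinal field removes the higher local charges of the XXZ chain. His criterion assumes that the two-site part of the Hamiltonian is, up to a factor, the only strictly two-site density whose commutator with the Hamiltonian has range two. This fails for Hubbard chains, where the hopping terms of the two spin species have this property separately. All these proofs need a longest string and therefore concern charges of strictly finite range. The same restriction applies to the recent theorem that almost all spin chains are non-integrable \cite{DeRoeck2026}, which leaves charges with tails as an open question.

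In this work we prove the non-integrability of the ionic Hubbard model for all nonzero couplings. We determine the charges of every interacting, nonuniform Hubbard chain with periodic couplings, and we allow the charges to have tails that decay faster than any exponential. For a fixed, sufficiently large exponential decay rate we obtain a weaker, quantitative statement.

The proof does not use operator strings. Its first step is a weighted estimate of the kind used for unique continuation on lattices \cite{Lyubarskii2018,Fernandez2024}. Its second step adapts the principle of Zakharov and Schulman \cite{Zakharov1980,Zakharov1988} for classical waves, by which the quadratic part of a conserved quantity is a collision invariant wherever the scattering amplitude is nonzero (see also Ref.~\cite{Spohn2006}). For Hubbard chains we obtain an exact quantum version of this principle, valid at any interaction strength.

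Section~\ref{sec:model} introduces the model and Sec.~\ref{sec:charges} the class of conserved quantities. Section~\ref{sec:sym} collects the symmetries. The theorems are stated and proved in Sec.~\ref{sec:results}, with two calculations deferred to the appendices.

\section{Model}
\label{sec:model}

We consider the Hamiltonian
\begin{align}
H={}&-\sum_{x,\sigma}J_x\big(c^\dagger_{x\sigma}c_{x+1,\sigma}+c^\dagger_{x+1,\sigma}c_{x\sigma}\big)\nonumber\\
&+\sum_{x,\sigma}V_x n_{x\sigma}+\sum_x U_x n_{x\up}n_{x\dn}
\label{eq:H}
\end{align}
on the infinite chain. Finite rings are treated in Sec.~\ref{sec:ring}. The couplings are real and periodic with some period $\ell\ge2$, and $J_x\neq0$ for all $x$. We call the chain \emph{interacting} if some $U_x$ is nonzero, and \emph{uniform} if $|J_x|$, $V_x$ and $U_x$ are all independent of $x$. The ionic Hubbard model is the case
\begin{equation}
J_x=J,\qquad U_x=U,\qquad V_x=-\eta(-1)^x .
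\label{eq:ionic}
\end{equation}

Changing the signs of some of the $c_{x\sigma}$, in the same way for both spins, replaces $-J_x$ by $t_x=|J_x|$. The one-particle Hamiltonian is then
\begin{equation}
(h\varphi)(x)=t_x\varphi(x+1)+t_{x-1}\varphi(x-1)+V_x\varphi(x).
\end{equation}
We need Bloch waves $\varphi(x)=z^x\psi(x)$ with $\ell$-periodic $\psi$ and arbitrary complex $z\neq0$. On $\psi\in\mathbb C^\ell$ the operator $h$ acts as
\begin{equation}
h_z=zR+z^{-1}R^T+V,\qquad (R\psi)(x)=t_x\psi(x+1).
\label{eq:hz}
\end{equation}
Here $V$, and later $U$, denotes the diagonal matrix of couplings. Since $h_z^T=h_{1/z}$, a left eigenvector $\tilde\psi$ of $h_z$ gives a second solution $\tilde\varphi(x)=z^{-x}\tilde\psi(x)$ at the same energy.

The matrix $R$ has the simple eigenvalues $\tau\zeta^k$, where $\tau=(t_1\cdots t_\ell)^{1/\ell}$ and $\zeta=e^{2\pi i/\ell}$. Hence there is $Z>1$ such that in the \emph{outer region} $|z|>Z$ the eigenvalues of $h_z$ are simple and holomorphic,
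\begin{equation}
\lambda_k(z)=\tau\zeta^kz+O(1),\qquad k=0,\dots,\ell-1,
\label{eq:outer}
\end{equation}
with spectral projections that are holomorphic also at $z=\infty$. The same holds in the \emph{inner region} $0<|z|<1/Z$ with $z$ replaced by $1/z$. We write $\Lambda(z)$ for the outer branch with $k=0$. The matrices $h_{\zeta z}$ and $h_z$ are conjugate by $\operatorname{diag}(\zeta^x)$, so the outer eigenvalues are $\Lambda(\zeta^kz)$.

\section{Conserved quantities}
\label{sec:charges}

An extensive operator is a formal sum $Q=\sum_IQ_I$ over finite intervals $I\subset\Z$, where $Q_I$ acts on the sites of $I$ and has even fermion parity. We say that $Q$ has \emph{rate} $\kappa>0$ if
\begin{equation}
\|Q_I\|\le Ce^{-\kappa|I|}\qquad\text{for all }I.
\label{eq:rate}
\end{equation}
Neither translation invariance nor Hermiticity is assumed. We call $Q$ \emph{rapidly decaying} if it has every rate, with $C$ depending on $\kappa$. This includes all \emph{local} $Q$, for which the $Q_I$ are uniformly bounded and vanish beyond a finite range. By the Lieb-Robinson bound \cite{LiebRobinson1972}, it also includes the operators obtained from them by evolving for a finite time with a finite-range Hamiltonian.

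We write each $Q_I$ in normal order and drop the constant. With $\xi=(x,\sigma)$ this gives
\begin{equation}
Q=\sum_{m,n}\sum_{\xi,\xi'}\frac{\Phi_{mn}(\xi;\xi')}{m!\,n!}\,
c^\dagger_{\xi_1}\cdots c^\dagger_{\xi_m}c_{\xi'_n}\cdots c_{\xi'_1},
\end{equation}
where the kernels are antisymmetric in the $\xi_a$ and in the $\xi'_a$. We call $\nu=m+n$ the \emph{degree}, and the terms of degree two the \emph{quadratic part}. By inclusion-exclusion, a normal-ordered coefficient of $Q_I$ is a signed sum of at most $2^\nu$ matrix elements of $Q_I$. Therefore
\begin{equation}
|\Phi_{mn}|\le C_{mn}\,e^{-\kappa\diam},
\label{eq:kernel}
\end{equation}
where $\diam$ is the largest distance between the $\nu$ positions.

Two formal sums are identified if they have the same kernels. Equivalently, they have the same commutators with all local operators. Indeed, $[Q,c_\xi]$ and $[Q,c^\dagger_\xi]$ are norm-convergent sums whose coefficients are the kernels with one argument fixed, and such a sum vanishes if and only if all its coefficients do. We call $Q$ \emph{conserved}, or a \emph{charge}, if $\sum_I[H,Q_I]$ is zero in this sense.

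Let $Q_{mn}$ be the matrix of $Q$ between the occupation-number states with $n$ and with $m$ particles. Its entries are finite sums of the kernels $\Phi_{m-j,n-j}$, $j\ge0$. If $H_n$ is the $n$-particle Hamiltonian, a charge satisfies
\begin{equation}
H_mQ_{mn}=Q_{mn}H_n .
\label{eq:fewbody}
\end{equation}
These few-body equations are all that we use.

\section{Symmetries}
\label{sec:sym}

We list the known charges and the transformations needed in the proof. Each transformation preserves the rate in Eq.~(\ref{eq:rate}).

\paragraph{Gauge symmetry:}
The numbers $N_\up$, $N_\dn$ and $N=N_\up+N_\dn$ are conserved. Averaging over the corresponding phase rotations splits a charge into components that change $N_\up$ and $N_\dn$ by definite amounts. Each component is again a charge.

\paragraph{Spin rotation symmetry:}
The components $S^x,S^y,S^z$ of the total spin are conserved, and a spin rotation maps charges to charges.

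\paragraph{Translation and reflection:}
Translation by $\ell$ sites maps charges to charges. The reflection $x\to-x$ maps them to charges of the reflected chain, which is again of the form (\ref{eq:H}).

\paragraph{Pairing symmetry:}
Yang's operator \cite{Yang1989}
\begin{equation}
Y^\dagger=\sum_x(-1)^xc^\dagger_{x\up}c^\dagger_{x\dn}
\end{equation}
commutes with the hopping term. It is conserved exactly when
\begin{equation}
2V_x+U_x=0\qquad\text{for all }x.
\label{eq:pairing}
\end{equation}

\paragraph{Particle-hole transformation of one species:}
The Shiba transformation \cite{Shiba1972}, $c_{x\dn}\to(-1)^xc^\dagger_{x\dn}$, leaves the hopping unchanged. Up to a constant, it maps $H$ to a Hubbard chain with interaction $-U_x$ and spin-dependent potentials
\begin{equation}
V^\up_x=V_x+U_x,\qquad V^\dn_x=-V_x .
\label{eq:shiba}
\end{equation}
It maps $Y^\dagger$ to $\sum_xc^\dagger_{x\up}c_{x\dn}$. Charges are mapped to charges, because conservation can be expressed through commutators with local operators.

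\section{Results}
\label{sec:results}

Our main result is that this list of charges is complete.

\begin{theorem}
\label{thm:main}
Let the chain (\ref{eq:H}) be interacting and not uniform. Then every rapidly decaying charge is a linear combination of $H$, $N$, $S^x$, $S^y$, $S^z$ and, if Eq.~(\ref{eq:pairing}) holds, $Y$ and $Y^\dagger$.
\end{theorem}

For the ionic Hubbard model (\ref{eq:ionic}) with $JU\eta\neq0$, Eq.~(\ref{eq:pairing}) never holds, so only the energy, the particle number and the spin remain. The theorem also covers the variant of Ref.~\cite{DeMarco2022} with interactions $U_0\neq U_1$ on the even and odd sites. There $Y$ and $Y^\dagger$ appear only for $U_0=-U_1=2\eta$.

Both hypotheses are necessary. A free chain conserves the quadratic form of every power of $h$, and a uniform chain has Shastry's higher charges \cite{Shastry1986}. Theorem~\ref{thm:main} thus decides the integrability of every periodic Hubbard chain.

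For tails that decay only exponentially we have the following statement. Let
\begin{equation}
c_0=\frac{\min_xt_x}{2\max_xt_x+\max_x|V_x|+2\max_x|U_x|}.
\end{equation}

\begin{theorem}
\label{thm:rate}
Let the chain be interacting and not uniform. There is a constant $\kappa_0$, depending only on the couplings, with the following property. Every charge of rate $\kappa\ge\kappa_0$ that commutes with $N$ agrees with a linear combination of $H$, $N$, $S^x$, $S^y$, $S^z$ on all states with fewer than $\frac12c_0e^{\kappa/2}$ particles.
\end{theorem}

In Sec.~\ref{sec:reduction} we reduce both theorems to the quadratic part of the charge. We determine its number-conserving terms in Sec.~\ref{sec:neutral} and its pair terms in Sec.~\ref{sec:pairs}.

\subsection{Reduction to the quadratic part}
\label{sec:reduction}

Fix the spins of a kernel $\Phi$ of degree $\nu$ and regard it as a function of the positions $\mathbf x\in\Z^\nu$. Then $H_m\Phi-\Phi H_n$ has the form
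\begin{align}
(\mathcal L\Phi)(\mathbf x)={}&\sum_{a=1}^\nu\pm\big[t_{x_a}\Phi(\mathbf x+e_a)+t_{x_a-1}\Phi(\mathbf x-e_a)\big]\nonumber\\
&+w(\mathbf x)\Phi(\mathbf x).
\label{eq:L}
\end{align}
The $e_a$ are unit vectors, and the sign distinguishes creation from annihilation operators. The function $w$ collects potentials and interactions. By the Pauli principle we may take $|w|\le\nu(\max|V_x|+2\max|U_x|)$, also after the transformation (\ref{eq:shiba}).

\begin{lemma}
\label{lem:uc}
Let $3\le\nu<c_0e^{\kappa/2}$ and $|\Phi|\le Ce^{-\kappa\diam}$. If $(\mathcal L\Phi)(\mathbf x)=0$ whenever $x_1\neq x_2$, then $\Phi=0$.
\end{lemma}

\begin{proof}
Put $g(\mathbf x)=x_1-(x_2+x_3)/2$. Since $g\le\diam$, the quantity
\begin{equation}
M=\sup_{x_1\ge x_2}|\Phi(\mathbf x)|\,e^{\kappa g(\mathbf x)}
\end{equation}
is finite. For $x_1\ge x_2$ the equation holds at $\mathbf x+e_1$. It expresses $t_{x_1}\Phi(\mathbf x)$ through the values of $\Phi$ at $\mathbf x+e_1$, $\mathbf x+2e_1$ and $\mathbf x+e_1\pm e_a$ with $a\ge2$. All these points lie in the same half-space, and at each of them $g$ is at least $g(\mathbf x)+\frac12$. Hence $M\le(\nu/c_0)e^{-\kappa/2}M$, which forces $M=0$. The half-space $x_1\le x_2$ is treated in the same way with $-g$ and $-e_1$.
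\end{proof}

\begin{proposition}
\label{prop:reduction}
A charge of rate $\kappa$ without quadratic part has no term of degree below $c_0e^{\kappa/2}$. In particular, a rapidly decaying charge without quadratic part is zero. The same holds for the transformed chain (\ref{eq:shiba}).
\end{proposition}

\begin{proof}
Let $\Phi_{mn}$ be a nonzero kernel of smallest degree $\nu\ge4$. Then $Q_{mn}=\Phi_{mn}$, and Eq.~(\ref{eq:fewbody}) reads $\mathcal L\Phi_{mn}=0$. Lemma~\ref{lem:uc} gives $\nu\ge c_0e^{\kappa/2}$.
\end{proof}

\subsection{Number-conserving terms}
\label{sec:neutral}

In this subsection the chain is interacting and not uniform, and $Q$ is a charge of rate $\kappa$ that commutes with $N_\up$ and $N_\dn$. Its quadratic part is
\begin{equation}
\sum_{x,y,\sigma}q^\sigma(x,y)\,c^\dagger_{x\sigma}c_{y\sigma},\qquad [h,q^\sigma]=0 .
\end{equation}
We assume that $\kappa$ exceeds several constants that arise below. They depend only on the couplings, and their maximum defines $\kappa_0$.

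We first show that $q=q^\sigma$ is periodic. Let $Z<|z|<e^\kappa$ and let $\varphi=z^x\psi$ be an eigenfunction of $h$. Then $q\varphi$ is an eigenfunction with the same energy, hence a combination of $\varphi$ and $\tilde\varphi$. It is $O(|z|^x)$ as $x\to-\infty$, which excludes $\tilde\varphi$. The eigenvectors of $h_z$ span $\mathbb C^\ell$, so $q$ maps the function $z^x$ to $z^x$ times a periodic function. Thus $\sum_rq(x,x+r)z^r$ is periodic in $x$ for all $z$ in an annulus. Comparing Laurent coefficients gives $q(x+\ell,y+\ell)=q(x,y)$.

The difference between $Q$ and its translate by $\ell$ therefore has no quadratic part. For $c_0e^{\kappa/2}>4$, Proposition~\ref{prop:reduction} shows that the kernel of degree four is periodic as well.

Like $h$, the operator $q^\sigma$ now defines $\ell\times\ell$ matrices $q^\sigma_z$, holomorphic for $e^{-\kappa}<|z|<e^\kappa$. The coefficient of $z^r$ contains exactly the entries $q^\sigma(x,x+r)$. Since $q^\sigma_z$ commutes with $h_z$, a Bloch wave belonging to a simple eigenvalue of $h_z$ is also an eigenfunction of $q^\sigma$. The next lemma constrains these eigenvalues.

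\begin{lemma}
\label{lem:collision}
Let $\varphi_1,\dots,\varphi_4$ be Bloch waves with parameters $z_k$, belonging to simple eigenvalues $E_k$ of $h_{z_k}$. Let $q^\sigma_k$ be the eigenvalue of $q^\sigma$ on $\varphi_k$. Suppose that
\begin{equation}
E_1+E_2=E_3+E_4,\qquad z_1z_2=z_3z_4=p,
\label{eq:shell}
\end{equation}
with $|p|\neq1$. If $\kappa$ exceeds a constant that is bounded on compact sets of such data, then
\begin{equation}
\big(q^\up_1+q^\dn_2-q^\up_3-q^\dn_4\big)A=0,
\label{eq:collision}
\end{equation}
where
\begin{equation}
A=\sum_{x=1}^\ell U_x\,\tilde\varphi_3(x)\tilde\varphi_4(x)\varphi_1(x)\varphi_2(x).
\label{eq:A}
\end{equation}
\end{lemma}

The proof is given in Appendix~\ref{app:collision}. Although $A$ has the form of a Born amplitude, Eq.~(\ref{eq:collision}) is exact.

We apply the lemma to collisions in which the spin-up particle has a very large complex momentum and the spin-down particle changes its band. Let $D$ be an open disc whose closure lies in the outer or in the inner region, and let $i\neq j$ label two branches there. We take
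\begin{align}
(z_1,E_1)&=(z,\Lambda(z)),&(z_2,E_2)&=(s,\lambda_i(s)),\nonumber\\
(z_3,E_3)&=(z',\Lambda(z')),&(z_4,E_4)&=(s',\lambda_j(s')),
\end{align}
with $s\in D$, $z'=z+\omega$ and $s'=zs/z'$. In terms of $\epsilon=1/z$, energy conservation reads
\begin{equation}
\Lambda(z+\omega)-\Lambda(z)=\lambda_i(s)-\lambda_j\Big(\frac{s}{1+\epsilon\omega}\Big).
\end{equation}
Both sides are holomorphic at $\epsilon=0$, where the equation becomes
\begin{equation}
\tau\omega=\delta(s),\qquad\delta(s)\equiv\lambda_i(s)-\lambda_j(s).
\end{equation}
The implicit function theorem gives a solution $\omega(\epsilon,s)$, holomorphic for small $|\epsilon|$ and $s\in D$. With holomorphic eigenvectors, the amplitude becomes a holomorphic function $A(\epsilon,s)$.

\begin{lemma}
\label{lem:amplitude}
For every such disc $D$ there are $i\neq j$ for which $A(\epsilon,s)$ does not vanish identically.
\end{lemma}

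This is the only step that uses the nonuniformity of the chain. It is proved in Appendix~\ref{app:amplitude}. For the ionic Hubbard model the calculation gives
\begin{equation}
A=\pm\frac{2U\eta}{zs\sqrt{\eta^2+J^2(s+s^{-1})^2}}+O(z^{-2}).
\label{eq:Aionic}
\end{equation}
We can now determine the collision invariants.

\begin{proposition}
\label{prop:neutral}
For $\kappa\ge\kappa_0$ there are constants $a$, $b^\up$, $b^\dn$ such that $q^\sigma=ah+b^\sigma$.
\end{proposition}

\begin{proof}
Choose $D$ and $i\neq j$ as in Lemma~\ref{lem:amplitude}. By Eq.~(\ref{eq:outer}) and its inner counterpart, $\delta(s)$ is unbounded in the region containing $D$, and so it is not constant. Fix $s_0\in D$ with $\delta'(s_0)\neq0$. Then choose $Z_1$ so large that for $|z|>Z_1/2$ the following hold:
\begin{itemize}
\item $\omega$ and $A$ are holomorphic for $s\in D$, with $|zs|\ge2$;
\item $z'$ lies in the outer region, and $s'$ stays in a compact part of the region containing $D$;
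\item at $s=s_0$, $\partial_s\omega\neq0$ and the map $z\mapsto z'=z+O(1)$ has a holomorphic inverse on $|z'|>Z_1$.
\end{itemize}
These choices do not involve $Q$. We take $\kappa$ so large that Lemma~\ref{lem:collision} applies for $Z_1\le|z|\le2Z_1$ and $s\in D$.

Let $F(z)$ be the eigenvalue of $q^\up_z$ on the branch $\Lambda(z)$. It is holomorphic for $Z<|z|<e^\kappa$. Let $\mu_k(s)$ be the eigenvalue of $q^\dn_s$ on the branch $\lambda_k(s)$. Both factors in Eq.~(\ref{eq:collision}) are holomorphic in $(z,s)$, and $A\not\equiv0$. Hence
\begin{equation}
F(z')-F(z)=\mu_i(s)-\mu_j(s')
\label{eq:functional}
\end{equation}
for $Z_1<|z|<2Z_1$ and $s\in D$. Differentiating in $s$ at fixed $z$ gives, at $s=s_0$,
\begin{equation}
F'(z')=\frac{\partial_s\big[\mu_i(s)-\mu_j(s')\big]}{\partial_s\omega}.
\end{equation}
As a function of $z'$, the right side is holomorphic for $|z'|>Z_1$ and at infinity. For large $Z_1$ the identity holds on a full annulus of values of $z'$. The Laurent series of $F'$ therefore has no positive powers. It follows that $F$ extends to the whole outer region, with
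\begin{equation}
F(z)=a^\up_+\tau z+O(1)\qquad(z\to\infty)
\label{eq:linear}
\end{equation}
for some constant $a^\up_+$. By analytic continuation, Eq.~(\ref{eq:functional}) remains valid as $z\to\infty$. In this limit it becomes
\begin{equation}
a^\up_+\,\delta(s)=\mu_i(s)-\mu_j(s),\qquad s\in D.
\label{eq:limit}
\end{equation}

In the outer region the eigenvalues of $q^\up_z-a^\up_+h_z$ are $F(\zeta^kz)-a^\up_+\Lambda(\zeta^kz)$. They are holomorphic at infinity by Eq.~(\ref{eq:linear}), and so are the spectral projections. Thus the Laurent series of this matrix has no positive powers, which means that $q^\up(x,y)=a^\up_+h(x,y)$ for $y>x$. Exchanging the spins and reflecting the chain, we find constants $a^\sigma_\pm$ with
\begin{equation}
q^\sigma(x,y)=a^\sigma_\pm\,h(x,y)\qquad\text{for }\pm(y-x)>0 .
\end{equation}

In particular $q^\dn$ is tridiagonal, so Eq.~(\ref{eq:limit}) extends from $D$ to the entire region containing $D$. Take $D$ in the outer region. As $s\to\infty$, the differences $\mu_k-a^\dn_+\lambda_k$ stay bounded while $\delta$ diverges, so $a^\up_+=a^\dn_+$. Taking $D$ in the inner region and $s\to0$ gives $a^\up_+=a^\dn_-$ in the same way. Exchanging the spins gives $a^\dn_+=a^\up_-$. All four constants therefore have a common value $a$. The operator $q^\sigma-ah$ is then diagonal and commutes with $h$. Since all $t_x$ are nonzero, it is a constant.
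\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $Q$ commute with $N$. Expand the kernel of its quadratic part in Pauli matrices as $q^0+\mathbf q\cdot\boldsymbol\sigma$. Averaging $Q$ over spin rotations about an axis $\mathbf n$ gives a charge to which Proposition~\ref{prop:neutral} applies, with $q^{\up,\dn}=q^0\pm\mathbf n\cdot\mathbf q$ in the rotated frame. Hence $q^0=ah+b$, and each component of $\mathbf q$ is a constant. Subtracting a combination of $H$, $N$ and $S^\alpha$ thus removes the quadratic part. By Proposition~\ref{prop:reduction}, every remaining term contains at least $\frac12c_0e^{\kappa/2}$ annihilation operators.
\end{proof}

\subsection{Pair terms}
\label{sec:pairs}

It remains to treat the charges that create or annihilate two particles.

\begin{proposition}
\label{prop:pairs}
In an interacting chain, a rapidly decaying charge that raises $N_\up$ and $N_\dn$ by one each is a multiple of $Y^\dagger$. It vanishes unless Eq.~(\ref{eq:pairing}) holds.
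\end{proposition}

\begin{proof}
We apply the Shiba transformation and normal order with respect to the new vacuum. The quadratic part becomes $\sum_{x,y}q(x,y)c^\dagger_{x\up}c_{y\dn}$, and
\begin{equation}
h^\up q=qh^\dn ,
\label{eq:intertwine}
\end{equation}
where $h^\sigma$ has the potential $V^\sigma$ of Eq.~(\ref{eq:shiba}).

Consider the matrix of the charge from two down spins at $y,y'$ to an up spin at $x$ and a down spin at $x'$. It equals $Q_0+G$, where $G$ is the kernel of degree four and
\begin{equation}
Q_0=q(x,y)\delta_{x'y'}-q(x,y')\delta_{x'y}.
\end{equation}
By Eq.~(\ref{eq:intertwine}), $Q_0$ intertwines the free two-particle Hamiltonians. Two down spins do not interact, so Eq.~(\ref{eq:fewbody}) becomes
\begin{equation}
\mathcal LG=U_x\delta_{xx'}\,Q_0 .
\label{eq:source}
\end{equation}
The right side vanishes for $x\neq x'$, and Lemma~\ref{lem:uc} gives $G=0$. The right side must then vanish everywhere. Setting $y'=x'=x$ and $y\neq x$ yields $U_xq(x,y)=0$. Hence there is a site $u$ with $q(u,y)=0$ for all $y\neq u$.

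We show that this property propagates to all sites. The quantity
\begin{equation}
M=\sup_{x<u\le y}|q(x,y)|\,e^{\kappa(y-u)}
\end{equation}
is finite for every $\kappa$. For $x<u\le y$, the $(x,y+1)$ entry of Eq.~(\ref{eq:intertwine}) expresses $t_yq(x,y)$ through entries whose second argument is at least $y+1$. Each of them lies in the same quadrant or is a vanishing entry of row $u$. Thus $M\le Ce^{-\kappa}M$ with $C$ independent of $\kappa$, and $q(x,y)=0$ for $x<u\le y$. By reflection, $q(x,y)=0$ also for $y\le u<x$. For $y>u$, the $(u,y)$ entry of Eq.~(\ref{eq:intertwine}) now reduces to
\begin{equation}
q(u+1,y)=q(u,u)\,\delta_{y,u+1}.
\end{equation}
So row $u+1$ is diagonal, with the same diagonal entry as row $u$. The same holds for row $u-1$.

By induction $q$ is a constant $\theta$, and Eq.~(\ref{eq:intertwine}) requires $\theta(2V_x+U_x)=0$ for all $x$. Subtracting the image of $\theta Y^\dagger$ leaves a charge without quadratic part, which vanishes by Proposition~\ref{prop:reduction}.
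\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Quadratic terms occur only in the components of $Q$ that change $N$ by $0$ or $\pm2$. The first component is covered by the proof of Theorem~\ref{thm:rate}. For the component that raises $N$ by two, apply Proposition~\ref{prop:pairs} to its average over spin rotations about an arbitrary axis. The result is a multiple of the spin singlet $Y^\dagger$. The triplet part of the quadratic terms therefore has no $S^z=0$ component along any axis, and so it vanishes. The singlet part is a multiple of $Y^\dagger$, with a nonzero coefficient only if Eq.~(\ref{eq:pairing}) holds. The component that lowers $N$ by two follows by taking adjoints.

We can thus remove the entire quadratic part of $Q$ by subtracting the charges listed in the theorem. The remainder is zero by Proposition~\ref{prop:reduction}.
\end{proof}

\subsection{Finite rings}
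\label{sec:ring}

Exact diagonalization is carried out on rings of $L$ sites with $c_{L+1,\sigma}=c_{1\sigma}$. Any set of couplings on a ring defines a chain of period $L$, so the following statement also covers disordered rings.

\begin{corollary}
\label{cor:ring}
Consider an interacting, nonuniform Hubbard ring with arbitrary real couplings and all $J_x\neq0$. Let $Q$ commute with $H$ and be a sum of even operators, each acting on at most $k<L/2$ consecutive sites. Then $Q$ is a linear combination of the identity, $H$, $N$, $S^x$, $S^y$, $S^z$ and, if $L$ is even and Eq.~(\ref{eq:pairing}) holds, $Y$ and $Y^\dagger$.
\end{corollary}

\begin{proof}
Repeat the terms of $H$ and $Q$ periodically along $\Z$, and call the results $\hat H$ and $\hat Q$. Every monomial produced by commuting a term of $H$ with a term of $Q$ has diameter at most $k<L/2$. Such a monomial on the ring determines its lift to $\Z$ up to a translation by a multiple of $L$. The kernels of $[\hat H,\hat Q]$ therefore coincide with coefficients of $[H,Q]$, and they vanish. Theorem~\ref{thm:main} applies to $\hat Q$. Since $\hat Q$ has period $L$, the operators $Y$ and $Y^\dagger$ can occur only for even $L$.
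\end{proof}

The bound on $k$ cannot be improved much. For even $L$, the conserved operator $N^2$ is a sum of terms on at most $L/2+1$ consecutive sites.

If all $U_x$ are nonzero, as in the ionic Hubbard model, the corollary also holds without the restriction to even operators. For an odd charge with a linear term $\sum_xf(x)c^\dagger_{x\up}$, the analog of Eq.~(\ref{eq:source}) is an equation for the kernel of degree three with a source proportional to $U_xf(x)\delta_{xx'}\delta_{x'y}$. Lemma~\ref{lem:uc} gives $f=0$, and the other linear terms are excluded in the same way. The argument of Proposition~\ref{prop:reduction} then removes all odd degrees $\nu\ge3$.

\section{Conclusion}

We have shown that the ionic Hubbard chain has no local or rapidly decaying charges besides the energy, the particle number and the spin, however weak the alternating potential or the interaction may be. This proves, in terms of conservation laws, the non-integrability inferred from level statistics in Ref.~\cite{DeMarco2022}, and it leaves no exceptional integrable couplings with $JU\eta\neq0$. More generally, every periodic modulation of the magnitude of the hopping, of the potential or of the interaction destroys all higher charges of the Hubbard chain. The obstruction is a single two-particle process, in which one particle changes its band.

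Our results do not prove GOE statistics, and they do not concern discrete symmetries or nonlocal conserved operators. For charges with merely exponential tails, Theorem~\ref{thm:rate} gives only partial information. Whether such charges can be carried by bound states of many particles remains open.

\appendix

\section{The exact collision identity}
\label{app:collision}

Here we prove Lemma~\ref{lem:collision}. Let $\Psi(x,y)$ be the wave function of an up spin at $x$ and a down spin at $y$. In this sector the Hamiltonian and the charge are
\begin{equation}
H_2=H_0+\mathcal U,\qquad Q_2=Q_0+G .
\end{equation}
Here $H_0=h\otimes1+1\otimes h$, the operator $\mathcal U$ multiplies by $U_x\delta_{xy}$, and $Q_0=q^\up\otimes1+1\otimes q^\dn$. The kernel $G$ of degree four is periodic and satisfies Eq.~(\ref{eq:kernel}). We have $[H_2,Q_2]=0$ and $[H_0,Q_0]=0$. Put $E=E_1+E_2$ and
\begin{align}
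\Psi^0(x,y)&=\varphi_1(x)\varphi_2(y),&\alpha&=q^\up_1+q^\dn_2,\nonumber\\
\Xi(x,y)&=\tilde\varphi_3(x)\tilde\varphi_4(y),&\beta&=q^\up_3+q^\dn_4 .
\end{align}
Both functions solve the free equation at energy $E$. Moreover $Q_0\Psi^0=\alpha\Psi^0$ and $Q_0^T\,\Xi=\beta\,\Xi$.

\paragraph{Recursion in the relative distance:}
Consider functions of the form $\Psi(y+d,y)=p^y\Psi_d(y)$, with $\Psi_d$ periodic in $y$. The equation $(H_2-E)\Psi=0$ becomes
\begin{equation}
B^+_d\Psi_{d+1}+B^0_d\Psi_d+B^-_d\Psi_{d-1}=0,
\label{eq:recursion}
\end{equation}
with the $\ell\times\ell$ matrices
\begin{align}
(B^+_df)(y)&=t_{y+d}f(y)+p^{-1}t_{y-1}f(y-1),\nonumber\\
(B^-_df)(y)&=t_{y+d-1}f(y)+p\,t_yf(y+1),\\
(B^0_df)(y)&=(V_{y+d}+V_y+U_y\delta_{d0}-E)f(y).\nonumber
\end{align}
The determinants $\det B^\pm_d=\tau^\ell[1-(-p)^{\mp\ell}]$ are nonzero because $|p|\neq1$. The recursion can therefore be solved in both directions. Only finitely many different matrices occur, so one step changes the norm of $(\Psi_d,\Psi_{d+1})$ by at most a fixed factor $e^\gamma$. Consequently, every solution grows at most like $e^{\gamma|d|}$, and a solution that is $o(e^{-\gamma d})$ as $d\to+\infty$ vanishes.

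Let $\Psi$ be the solution that agrees with $\Psi^0$ at $d=0$ and $d=1$. The interaction is absent for $d\ge1$, so $\Psi=\Psi^0$ for all $d\ge0$. In particular, $\mathcal U\Psi=\mathcal U\Psi^0$. Enlarge $\gamma$ so that $\Psi$, $\Psi^0$ and $\Xi$ are bounded by $Ce^{\gamma(|x|+|y|)}$. This can be done uniformly on compact sets of data. We assume $\kappa>3\gamma+1$.

\paragraph{The solution is an eigenfunction of the charge:}
Let $1\le y\le\ell$ and $d=x-y$. There are at most $(2n+1)^2$ pairs $(x',y')$ for which $x,y,x',y'$ have diameter $n$, and none for $n<|d|$. At such a pair $|\Psi(x',y')|\le Ce^{2\gamma n}$. Hence
\begin{equation}
|(G\Psi)(x,y)|\le Ce^{-(\kappa-2\gamma-1)|d|}.
\label{eq:Gbound}
\end{equation}
For $d>0$ the same bound holds for
\begin{equation}
(Q_0-\alpha)\Psi=(Q_0-\alpha)(\Psi-\Psi^0).
\end{equation}
Indeed, $\Psi-\Psi^0$ is supported on $x'<y'$, so the particle moved by $Q_0$ has to jump over the other one, and the length of the jump equals the diameter $n$.

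The function $(Q_2-\alpha)\Psi$ solves Eq.~(\ref{eq:recursion}), because $Q_2$ is periodic and commutes with $H_2$. It decays faster than $e^{-\gamma d}$ as $d\to+\infty$ and therefore vanishes. Thus $(Q_0-\alpha)\Psi=-G\Psi$. We apply $H_0-E$ to this equation and use $(H_0-E)\Psi=-\mathcal U\Psi^0$, which gives
\begin{equation}
(Q_0-\alpha)\,\mathcal U\Psi^0=(H_0-E)\,G\Psi .
\label{eq:key}
\end{equation}

\paragraph{Projection on the outgoing wave:}
We pair Eq.~(\ref{eq:key}) with $\Xi$, using
\begin{equation}
\langle\Xi,f\rangle=\sum_{y=1}^\ell\sum_{x\in\Z}\Xi(x,y)f(x,y).
\end{equation}
All sums converge absolutely, by Eq.~(\ref{eq:Gbound}) and $\kappa>3\gamma+1$. Since $z_3z_4=p$, the summands are invariant under a common translation of all coordinates by $\ell$. The periodic operators $H_0$ and $Q_0$ can therefore be moved onto $\Xi$ by transposition. The right side of Eq.~(\ref{eq:key}) then gives zero. The left side gives $(\beta-\alpha)\langle\Xi,\mathcal U\Psi^0\rangle=(\beta-\alpha)A$. This proves Eq.~(\ref{eq:collision}).

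\section{The interband amplitude}
\label{app:amplitude}

Here we prove Lemma~\ref{lem:amplitude}. Let $\psi(z;x)$ and $\tilde\psi(z;x)$ be the right and left eigenvectors of $h_z$ for $\Lambda(z)$. They tend to eigenvectors of $R$ as $z\to\infty$, and these have no vanishing entry. We normalize both to $1$ at $x=0$. Write $\Lambda(z)=\tau z+v+O(\epsilon)$, and note that $1/z'=\epsilon+O(\epsilon^2)$. The eigenvalue equations give
\begin{align}
\frac{\psi(z;x+1)}{\psi(z;x)}&=\frac{\tau}{t_x}\Big[1+\epsilon\,\frac{v-V_x}{\tau}+O(\epsilon^2)\Big],\\
\frac{\tilde\psi(z';x)}{\tilde\psi(z';x+1)}&=\frac{\tau}{t_x}\Big[1+\epsilon\,\frac{v-V_{x+1}}{\tau}+O(\epsilon^2)\Big].
\end{align}
Therefore
\begin{equation}
\tilde\psi(z';x)\psi(z;x)=1+\epsilon\,\frac{V_x-V_0}{\tau}+O(\epsilon^2).
\label{eq:rho}
\end{equation}

For the spin-down particle, choose holomorphic right and left eigenvectors $\psi_k(s)$ and $\tilde\psi_k(s)$ of $h_s$, with $\tilde\psi_j\cdot\psi_i=\delta_{ji}$. Write $X_{ji}=\tilde\psi_j\cdot X\psi_i$ for a matrix $X$. The exponential factors in Eq.~(\ref{eq:A}) cancel, and Eq.~(\ref{eq:rho}) gives
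\begin{equation}
A(0,s)=U_{ji}(s).
\end{equation}
If this vanishes on $D$ for all $i\neq j$, then $U$ commutes with $h_s$ for all $s\in D$. By Eq.~(\ref{eq:hz}) it then commutes with $R$, so $U_x$ is constant. This proves the lemma for a nonuniform interaction.

Now let $U_x=U\neq0$ be constant. We expand to first order in $\epsilon$, using
\begin{equation}
s'=s\big[1-\epsilon\,\delta(s)/\tau+O(\epsilon^2)\big].
\end{equation}
Differentiating $\tilde\psi_jh_s=\lambda_j\tilde\psi_j$ and applying the result to $\psi_i$ gives
\begin{equation}
\delta(s)\,(\partial_s\tilde\psi_j)\cdot\psi_i=-(\partial_sh_s)_{ji}.
\end{equation}
Together with Eq.~(\ref{eq:rho}) this yields
\begin{equation}
A=\frac{\epsilon U}{\tau}\,\big(V+s\,\partial_sh_s\big)_{ji}+O(\epsilon^2).
\end{equation}
Since $V+s\,\partial_sh_s=h_s-2s^{-1}R^T$ and $(h_s)_{ji}=0$, we obtain
\begin{equation}
A=-\frac{2\epsilon U}{\tau s}\,(R^T)_{ji}+O(\epsilon^2).
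\label{eq:A1}
\end{equation}
If $A$ vanished identically for all $i\neq j$, then for all $s\in D$ we would have
\begin{equation}
0=[R^T,h_s]=s\,[R^T,R]+[R^T,V].
\end{equation}
The first commutator on the right is diagonal, with entries $t_{x-1}^2-t_x^2$. The second vanishes only if $V_x$ is constant. The chain would thus be uniform, contrary to our assumption. This completes the proof.

For the ionic Hubbard model we have $\ell=2$, $R^T=|J|\sigma^x$ and $h_s=|J|(s+s^{-1})\sigma^x-\eta\sigma^z$. With $\tilde\psi_k=\psi_k$, the off-diagonal element of $\sigma^x$ in the eigenbasis of $h_s$ is $\pm\eta/\lambda_i(s)$. Equation~(\ref{eq:A1}) then gives Eq.~(\ref{eq:Aionic}).

\begin{thebibliography}{99}

\bibitem{Rigol2007} M. Rigol, V. Dunjko, V. Yurovsky, and M. Olshanii, Phys. Rev. Lett. \textbf{98}, 050405 (2007).

\bibitem{Ilievski2016} E. Ilievski, M. Medenjak, T. Prosen, and L. Zadnik, \emph{Quasilocal charges in integrable lattice systems}, J. Stat. Mech. (2016) 064008.

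\bibitem{LiebWu1968} E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. \textbf{20}, 1445 (1968).

\bibitem{Shastry1986} B. S. Shastry, \emph{Infinite conservation laws in the one-dimensional Hubbard model}, Phys. Rev. Lett. \textbf{56}, 1529 (1986).

\bibitem{Fukai2023a} K. Fukai, \emph{All local conserved quantities of the one-dimensional Hubbard model}, arXiv:2301.03621.

\bibitem{Fukai2023b} K. Fukai, \emph{Proof of completeness of the local conserved quantities in the one-dimensional Hubbard model}, arXiv:2309.09354.

\bibitem{Nagaosa1986} N. Nagaosa and J. Takimoto, J. Phys. Soc. Jpn. \textbf{55}, 2735 (1986).

\bibitem{Pertot2014} D. Pertot, A. Sheikhan, E. Cocchi, L. A. Miller, J. E. Bohn, M. Koschorreck, M. K\"ohl, and C. Kollath, Phys. Rev. Lett. \textbf{113}, 170403 (2014).

\bibitem{Messer2015} M. Messer, R. Desbuquois, T. Uehlinger, G. Jotzu, S. Huber, D. Greif, and T. Esslinger, Phys. Rev. Lett. \textbf{115}, 115303 (2015).

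\bibitem{Hosseinzadeh2020} A. Hosseinzadeh and S. A. Jafari, \emph{Quantum integrability of 1D ionic Hubbard model}, Ann. Phys. (Berlin) \textbf{532}, 1900601 (2020).

\bibitem{DeMarco2022} J. De Marco, L. Tolle, C.-M. Halati, A. Sheikhan, A. M. L\"auchli, and C. Kollath, \emph{Level statistics of the one-dimensional ionic Hubbard model}, Phys. Rev. Research \textbf{4}, 033119 (2022).

\bibitem{Shiraishi2019} N. Shiraishi, \emph{Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field}, Europhys. Lett. \textbf{128}, 17002 (2019).

\bibitem{Futami2025} M. Futami, \emph{Absence of nontrivial local conserved quantities in the Hubbard model on the two or higher dimensional hypercubic lattice}, arXiv:2507.20106.

\bibitem{Ishii2026} F. Ishii and M. Sanatani (Yamaguchi), \emph{Proof of the absence of local conserved quantities in the Holstein model}, arXiv:2605.19606.

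\bibitem{Hokkyo2025} A. Hokkyo, \emph{Rigorous test for quantum integrability and nonintegrability}, arXiv:2501.18400.

\bibitem{DeRoeck2026} W. De Roeck, A. Hannani, and R. Mehta, \emph{Typicality of non-integrability in spin systems}, arXiv:2612.44921.

\bibitem{Lyubarskii2018} Yu. Lyubarskii and E. Malinnikova, \emph{Sharp uniqueness results for discrete evolutions}, in \emph{Non-Linear Partial Differential Equations, Mathematical Physics, and Stochastic Analysis} (European Mathematical Society, Z\"urich, 2018).

\bibitem{Fernandez2024} A. Fern\'andez-Bertolin, L. Roncal, and D. Stan, \emph{Landis-type results for discrete equations}, arXiv:2401.09066.

\bibitem{Zakharov1980} V. E. Zakharov and E. I. Schulman, \emph{Degenerative dispersion laws, motion invariants and kinetic equations}, Physica D \textbf{1}, 192 (1980).

\bibitem{Zakharov1988} V. E. Zakharov and E. I. Schulman, \emph{On additional motion invariants of classical Hamiltonian wave systems}, Physica D \textbf{29}, 283 (1988).

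\bibitem{Spohn2006} H. Spohn, \emph{Collisional invariants for the phonon Boltzmann equation}, J. Stat. Phys. \textbf{124}, 1131 (2006).

\bibitem{LiebRobinson1972} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).

\bibitem{Yang1989} C. N. Yang, Phys. Rev. Lett. \textbf{63}, 2144 (1989).

\bibitem{Shiba1972} H. Shiba, Prog. Theor. Phys. \textbf{48}, 2171 (1972).

\end{thebibliography}

\end{document}
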